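\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\PP}{\mathcal P}
\newcommand{\id}{\mathrm{id}}

\title{An exact solution for the edge of the island\\ in the circuit model of an evaporating black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which gates belong to the radiation in the quantum circuit model of an evaporating black hole. For Haar random two-qubit gates, we find the limiting distribution of the fidelity with which either side can undo a given gate, jointly across the Page transition and the scrambling transition. After Page time, with $n$ qubits left in the black hole, the island ends at gates of age $\log_{8/5}n+O(1)$, whereas the epidemic model gives $\log_2 n$. The main step is a proof that correlators of any number of replicas tend, at the scrambling time, to a convergent series of scramblon exchanges. The resulting fidelity is not determined by the operator size distribution.
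\end{abstract}

\section{Introduction}

After Page time, the entanglement wedge of the Hawking radiation contains an island whose boundary lags a scrambling time behind the present \cite{Pen,AEMM,AMMZ}. Zhao \cite{Zhao} explained this with a quantum circuit. The gates applied by the black hole are stored in its interior, and a gate belongs to a subsystem if that subsystem can undo it while the complement cannot. Followed backward in time, the emitted qubits infect the circuit like an epidemic. The infected gates are assigned to the radiation and make up the island.

This argument is qualitative. How well can each side undo a given gate? At what age does a gate enter the island, and what happens while it is entering? The natural measure is an Uhlmann fidelity, which involves all numbers of replicas. In this paper we compute it for the circuit of \cite{Zhao} with Haar random gates and a Haar random initial state.

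Our main result is Theorem \ref{main}. It shows that ownership of the gates changes within $O(1)$ steps of Page time, and that afterwards the island ends at age $\log_{8/5}n+O(1)$. For gates within $O(1)$ of this age it gives the full limiting distribution of the fidelity, both at and after Page time. Two consequences go against the epidemic picture. There is a band of about $0.47\log_2 n$ layers in which almost every gate is infected and can nevertheless be undone from the black hole. Also, Haar and Clifford circuits have the same mean operator size distribution, but their infidelities at the edge of the island differ by a factor of two at leading order.

Several earlier works come close. In \cite{Piroli}, evaporation by a two-local random circuit was studied through second R\'enyi entropies. In \cite{Gyon}, reconstruction was established in a model with one global random unitary per scrambling time, which does not resolve the edge of the island. The fidelity of two random states across the Page transition was obtained in \cite{KNR}. In \cite{CFL}, the authors found a smooth crossover at a quantum extremal surface for submaximal chaos. They worked at leading order in a weak perturbation and used a model of the stringy scattering phase.

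Our method builds on the scramblon description of four-point out-of-time-order correlators (OTOCs) \cite{SYY,GKZ}, which has been reproduced from operator size master equations in Brownian models \cite{Yao,Xu}. For maximal chaos, all higher OTOCs were obtained from the gravitational eikonal phase in \cite{PT}. Higher OTOCs of a small system coupled to a random bath were solved with replica transfer matrices in \cite{FC}. The growth rate $8/5$ and the idea of pairing two vertex functions are not new. What is new, to our knowledge, is a derivation from a microscopic circuit for every number of replicas, with control of all errors (Theorem \ref{rep}), and the fidelity at finite strength that follows from it.

In section \ref{s2} we review the circuit and define what it means to undo a gate. In section \ref{s3} we solve the replica problem. In section \ref{s4} we follow the black hole before, around and after Page time. Two calculations are left to the appendices. All our statements concern the circuit model.

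\section{Review of quantum circuit}\label{s2}

\subsection{The circuit}

The black hole starts as $N$ qubits in a Haar random pure state, as in \cite{Page}. At each step its qubits are paired uniformly at random, and an independent Haar random $U(4)$ gate acts on each pair. Then $c$ uniformly chosen qubits are emitted and take no further part in the evolution. We take $N$ and $c\ge2$ even, with $c$ fixed.

Alice holds the radiation $A$. Bob holds the remaining black hole $B$, which has $n$ qubits. We single out one gate and condition on its value $g$. Its \emph{age} $t$ is the number of layers applied after it. The two parameters that matter are
\begin{equation}
y=\frac{d_B}{d_A}=2^{2n-N},\qquad \lambda=\frac{\mu^t}{n},\qquad \mu=\frac85 ,
\end{equation}
where $d_A,d_B$ are the Hilbert space dimensions. Page time is $y=1$.

We write $\Tr$ for the ordinary trace and $\tr$ for the normalized trace, with $\tr 1=1$. The same convention applies to partial traces, and $\|O\|_p=(\tr|O|^p)^{1/p}$.

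\subsection{Gates belonging to each subsystem}

Let $|\psi\rangle$ be the present state, and let $|\psi'\rangle$ be the state we would have if $g$ were deleted from the circuit. If $U$ is the part of the circuit after $g$, then $|\psi\rangle=W|\psi'\rangle$ with $W=UgU^\dagger$. Bob's best fidelity for undoing $g$ is
\begin{equation}
F_B=\max_{R_B}|\langle\psi'|R_B|\psi\rangle|=\Tr|Z|,\qquad Z=\Tr_A|\psi\rangle\langle\psi'| ,
\end{equation}
where $R_B$ runs over unitaries on $B$. We define $F_A$ in the same way. By Uhlmann's theorem \cite{Uhl}, $F_B$ is the fidelity $\Tr|\sqrt{\rho_A}\sqrt{\rho'_A}|$ of the two radiation states, so ancillas would not help Bob.

Doing nothing achieves $|\langle\psi'|\psi\rangle|$, which tends to $|\tr g|$. We say that a side \emph{can undo} $g$ if its fidelity tends to $1$, and that it \emph{cannot} if its fidelity tends to $|\tr g|$. This makes quantitative the criterion of \cite{Zhao,Zhao17}.

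The next lemma is a standard decoupling estimate, as in \cite{Page,HP}.

\begin{lemma}\label{dec}
Let $X=\tr_AW$. Then
\begin{equation}
\E\,\big|F_B-\tr|X|\big|\le\sqrt y,\qquad \E(1-F_A)\le\sqrt y,\qquad \E F_B\ge\E\tr X^\dagger X .
\end{equation}
The same holds with $A\leftrightarrow B$ and $y\to1/y$.
\end{lemma}

\begin{proof}
Condition on the circuit. Then $\psi'$ is Haar random and $\E Z=X/d_B$. We expand $Z=d_B^{-1}\sum_P\langle\psi'|PW|\psi'\rangle P$ in Pauli strings on $B$. Each expectation value has variance at most $1/(d_Ad_B)$. Hence $\E\Tr|Z-\E Z|^2\le1/d_A$, and $\E\Tr|Z-\E Z|\le\sqrt y$ by Cauchy--Schwarz. This is the first claim.

The same estimate with $W=1$ puts both $\rho_B$ and $\rho_B'$ within mean trace norm $\sqrt y$ of the maximally mixed state. The second claim follows from $F_A\ge1-\frac12\Tr|\rho_B-\rho'_B|$. The third follows from $F_B\ge|\Tr X^\dagger Z|$, which holds because $\|X\|_\infty\le1$.
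\end{proof}

\subsection{Operator size}

Expand $g=\sum_Pg_PP$ in two-qubit Pauli operators. Let $w(P)$ be the number of non-identity factors, and set $\bar w=\sum_P|g_P|^2w(P)$.

The mean squared Pauli coefficients of $W$ evolve by a Markov chain \cite{HL}. A gate leaves the identity unchanged and replaces any other two-qubit Pauli by a uniformly random one of the $15$. The result has weight $1$ with probability $2/5$ and weight $2$ with probability $3/5$, so its mean weight is $\mu$. A partial trace keeps the strings that are trivial on the traced qubits.

\begin{lemma}\label{size}
At all times, $\E(1-F_B)\le\frac83c\bar w\lambda$. If $t=O(n)$, then $\E\|\tr_BW-\tr g\|_2^2=O(n^{-1/4})$.
\end{lemma}

\begin{proof}
The quantity $1-\E\tr X^\dagger X$ is the probability that a non-identity factor is emitted. After $j$ layers the mean weight is at most $\bar w\mu^j$. So this probability is at most $\sum_{j\le t}c\bar w\mu^j/n\le\frac83c\bar w\lambda$, and we apply Lemma \ref{dec}.

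For the second claim we need the probability that a nontrivial string leaves $B$ entirely. Let $w_j$ be its weight inside the black hole after $j$ layers. Put $h(w)=1/w$ and $h(0)=0$.

Suppose $1\le w_j\le n^{1/4}$. Except with probability $O(n^{-1/2})$, no qubit of the support is emitted and no two are paired in the next step. In that case $w_{j+1}=w_j+\mathrm{Bin}(w_j,3/5)$. Since $1/(1+x)\le1-x/2$ on $[0,1]$, the mean of $h$ drops by a factor $0.7$ or better. If instead $w_j>n^{1/4}$, then $w_{j+1}\ge(w_j-c)/2$. Together these give $\E h(w_j)\le0.7^j+O(n^{-1/4})$.

The string leaves at step $j$ with probability at most $(c/n)\Pr[1\le w_j\le c]\le(c^2/n)\E h(w_j)$. Summing over $j\le t$ proves the claim.
\end{proof}

\section{Scrambling by the stored circuit}\label{s3}

\subsection{Replicas and growing modes}

Fix a number $k$ of replicas. Each site carries the space $V=M_2(\mathbb C)^{\otimes k}$, with identity element $\iota$. A permutation $\pi\in S_k$ defines a functional on $V$,
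\begin{equation}
\omega_\pi(a_1\otimes\cdots\otimes a_k)=\prod_{\text{cycles of }\pi}\tr\big(a_i\,a_{\pi(i)}\,a_{\pi^2(i)}\cdots\big).
\end{equation}
Fix $\pi$ and write $\omega=\omega_\pi$. Fix also a functional $\varphi$ on $V$ with $\varphi(\iota)=1$, and a tensor $u\in V\otimes V$ placed on the two sites of $g$. We will compute
\begin{equation}\label{M}
M_{n,t}(\pi,\varphi,u)=\E\,\big(\omega^{\otimes B}\otimes\varphi^{\otimes A}\big)\big(U^{\otimes k}\,u\,U^{\dagger\otimes k}\big).
\end{equation}

Let $\T$ be the Haar average of conjugation by $k$ copies of one gate. It acts on $V\otimes V$. It fixes $\iota\otimes\iota$ and $\omega\otimes\omega$, and it absorbs the exchange of the two sites on either side. We split $V=\mathbb C\iota\oplus V_0$ with $V_0=\ker\omega$, and we identify $V_0^*$ with the functionals that vanish on $\iota$. A site in $V_0$ will be called an \emph{excitation}. A single excitation propagates by
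\begin{equation}
Kv=(\id\otimes\omega)\,\T(v\otimes\iota).
\end{equation}

For replicas $i<j$ in the same cycle of $\pi$, define
\begin{equation}
e_{ij}=\sum_{a=1}^3\sigma^a_i\sigma^a_j-3\iota\ \in V_0 .
\end{equation}
For an arc $I$ of a cycle, let $\pi_I$ be the permutation in which $I$ is cut off as a separate cycle, and put $\ell_I=\omega_{\pi_I}-\omega$. We set $\ell_I=0$ if $I$ is empty or is the whole cycle. Numbering the replicas of each cycle in cyclic order, define
\begin{equation}\label{dual}
e^*_{ij}=\tfrac16\big(\ell_{[i,j]}-\ell_{[i,j-1]}-\ell_{[i+1,j]}+\ell_{[i+1,j-1]}\big).
\end{equation}

\begin{lemma}\label{spec}
On $V_0$, the powers $(5K/4)^s$ converge as $s\to\infty$ to the projection $\Pi=\sum e_{ij}e^*_{ij}$.
\end{lemma}

\begin{proof}
For $J\subset\{1,\dots,k\}$, let $V_J$ be spanned by the tensors that are traceless in the replicas $J$ and are the identity in the others. Identity factors stay the identity under $K$. So $K$ is block triangular, and its spectrum on $V_0\cong V/\mathbb C\iota$ is that of the diagonal blocks $K_J$ with $J\neq\emptyset$.

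If $|J|=1$ the block vanishes. If $J=\{i,j\}$, then $\T$ sends $\sigma_i^a\sigma_j^b$ to $\delta_{ab}\frac1{15}\sum_{P\ne1}P_iP_j$, and the block has rank one. Its nonzero eigenvalue is $12/15$ when $i,j$ share a cycle, and $3/15$ otherwise. In the first case the same formula gives $Ke_{ij}=\frac45e_{ij}$.

Now let $|J|\ge3$. Let $U_s$ be a product of $s$ Haar gates, each acting on site $0$ and a fresh site. A matrix element of $K_J^s$ in the Pauli basis is the mean of a product of traces of operators
\[
Y_i=\tr_0\big(\sigma_0^{b_i}\,U_s\,\sigma_0^{a_i}\,U_s^\dagger\big),\qquad i\in J,
\]
in which each $Y_i$ appears once. These operators are Hermitian and $\|Y_i\|_\infty\le1$. By H\"older's inequality, the matrix element is at most
\[
\E\prod_{i\in J}\|Y_i\|_{|J|}\le\max_i\E\tr|Y_i|^{3}\le\max_i\big(\E\tr Y_i^2\;\E\tr Y_i^4\big)^{1/2}.
\]
The two factors on the right are matrix elements of the $s$-th powers of the two-replica and four-replica blocks for a single cycle. The first is $O((4/5)^s)$. In appendix \ref{four} we show that the second is $O((5/7)^s)$. Hence $K_J$ has spectral radius at most $\sqrt{4/7}<4/5$.

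So $4/5$ is the only eigenvalue of modulus at least $4/5$, and the $e_{ij}$ exhaust its algebraic multiplicity. It remains to identify the left eigenvectors. Let $a$ be the product of the operators in an arc $I$, and let $a'$ be the product of the rest of that cycle. Under $\omega_{\pi_I}K$, this cycle contributes
\[
\E\tr\big(\tr_0(U_1aU_1^\dagger)\,U_1a'U_1^\dagger\big)=\tfrac45\tr a\tr a'+\tfrac15\tr aa' ,
\]
and the other cycles are unchanged. Thus $\ell_IK=\frac45\ell_I$. Finally, $\ell_I(e_{ab})$ is $-3$ if $I$ separates $a$ from $b$ and is zero otherwise. The second difference \eqref{dual} therefore gives the basis dual to the $e_{ij}$.
\end{proof}

An excitation can move to either output of a gate. So the modes $e_{ij}$ grow by $2\cdot\frac45=\mu$ per layer, and all other modes grow more slowly. These are the scramblons, one for each pair of replicas in a common trace.

\subsection{Vertex functions}

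On a tree, one layer acts on $f\in V_0^*$ and on $v\in V_0$ by the quadratic maps
\begin{equation}
Q(f)=(\omega+f)^{\otimes2}\,\T(\,\cdot\otimes\iota)-\omega,\qquad
\tilde Q(v)=(\id\otimes\omega)\,\T\big((\iota+v)^{\otimes2}\big)-\iota .
\end{equation}
Both vanish at the origin. Their linear parts are $f\mapsto 2fK$ and $v\mapsto 2Kv$. In appendix \ref{bounds} we show that the limits of iterates
\begin{equation}\label{poinc}
\PP(f)=\lim_{s\to\infty}Q^{s}(\mu^{-s}f),\qquad\tilde\PP(v)=\lim_{s\to\infty}\tilde Q^{s}(\mu^{-s}v)
\end{equation}
exist uniformly on bounded sets and depend only on $f\Pi$ and $\Pi v$. They are entire functions, known in dynamics as Poincar\'e functions. On the growing modes they obey $\PP(\mu f)=Q(\PP(f))$ and $\PP(f)=f+O(f^2)$, and likewise for $\tilde\PP$. These equations fix the Taylor coefficients recursively, because $\mu^m-2K$ is invertible for $m\ge2$.

The vertex functions of the gate and of the radiation are
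\begin{equation}\label{vertex}
\A(x)=\Big(\omega+\PP\big(\textstyle\sum x_{ij}e^*_{ij}\big)\Big)^{\otimes2}(u),\qquad
\B(z)=\displaystyle\prod_{r=0}^\infty\varphi\Big(\iota+\tilde\PP\big(\mu^{-r}\textstyle\sum z_{ij}e_{ij}\big)\Big)^{c}.
\end{equation}
The $r$-th factor of $\B$ comes from the qubits emitted $r$ steps ago.

\subsection{The limit of a large black hole}

\begin{theorem}\label{rep}
Let $n\to\infty$ with $\mu^t/n\to\lambda\in(0,\infty)$. Then $M_{n,t}(\pi,\varphi,u)$ tends to
\begin{equation}\label{series}
M_\lambda(\pi,\varphi,u)=\sum_{\mathbf m}\frac{\lambda^{|\mathbf m|}}{\mathbf m!}\;\partial^{\mathbf m}\A(0)\;\partial^{\mathbf m}\B(0),
\end{equation}
where $\mathbf m=(m_{ij})$ runs over multi-indices. The series is an entire function of $\lambda$.
\end{theorem}

\begin{proof}
By symmetry we may put $u$ on a uniformly random ordered pair of sites. Cut the circuit just after $s=\lfloor t/2\rfloor$ layers, and let $s'=t-s$. There are $n'=n+c(s'+1)$ qubits at the cut. We contract each emitted qubit with $\varphi$ as it leaves.

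The averaged first half is a tensor $\Psi\in V^{\otimes n'}$, symmetric under permutations of the sites. It can be written uniquely as a sum over $m$ of symmetric tensors $\Psi_m\in V_0^{\otimes m}$, each averaged over all placements on $m$ sites with $\iota$ on the rest. The averaged second half is a symmetric functional $\Phi$. It is likewise a sum of terms $\Phi_m\in(V_0^*)^{\otimes m}$ with $\omega$ on the other sites. Two terms pair to zero unless they occupy the same sites, so
\begin{equation}\label{pair}
M_{n,t}=\sum_m\binom{n'}{m}^{-1}\Phi_m(\Psi_m).
\end{equation}
We keep track of the two halves through the polynomials $\Psi(f)=\sum_m f^{\otimes m}(\Psi_m)$ and $\Phi(v)=\sum_m\Phi_m(v^{\otimes m})$.

The first polynomial starts from $(\omega+f)^{\otimes2}(u)$. Let $H(f)$ be the restriction of $(\omega+f)^{\otimes2}\T$ to $V_0\otimes V_0$. It is a polynomial of degree at most two in $f$, with $H(0)=0$. A layer and an emission act exactly by
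\begin{align}
f^{\otimes d}(\Psi_d)&\longmapsto\sum_rp_d(r)\,\big(Q(f)^{\otimes(d-2r)}\otimes H(f)^{\otimes r}\big)(\Psi_d),\label{layer}\\
f^{\otimes d}(\Psi_d)&\longmapsto\sum_{r\le c}p'_d(r)\,\big(f^{\otimes(d-r)}\otimes\varphi^{\otimes r}\big)(\Psi_d).\label{emit}
\end{align}
Here $p_d(r)$ is the probability that $d$ given sites contain exactly $r$ matched pairs, and $p'_d(r)$ is the probability that exactly $r$ of them are emitted.

The second polynomial starts from $1$ and evolves backward from the present. An emission multiplies it by $\varphi(\iota+v)^c$. A layer acts as in \eqref{layer}, with $\tilde Q(v)$ in place of $Q(f)$ and the $V_0\otimes V_0$ component of $\T((\iota+v)^{\otimes2})$ in place of $H(f)$.

If we replace $p_d(r)$ and $p_d'(r)$ by $\delta_{r0}$, the polynomials become
\begin{equation}
\Psi^0(f)=\big(\omega+Q^s(f)\big)^{\otimes2}(u),\qquad
\Phi^0(v)=\prod_{r=0}^{s'}\varphi\big(\iota+\tilde Q^{s'-r}(v)\big)^c .
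\end{equation}
Set $\theta=\log_2\mu=0.678\ldots$. In appendix \ref{bounds} we prove that, uniformly in $m\ge0$,
\begin{equation}\label{key}
\|\Psi^0_m\|\le C^{m+1}\mu^{sm}m^{-\theta m},\qquad
\|\Psi_m-\Psi_m^0\|\le o(1)\,C^{m+1}\mu^{sm}m^{-\theta m},
\end{equation}
and that the same bounds hold for $\Phi$ with $s'$ in place of $s$.

Since $\binom{n'}{m}^{-1}\le(m/n)^m$, the $m$-th term of \eqref{pair} is at most $C_1^{m+1}(\mu^t/n)^m\,m^{(1-2\theta)m}$. This is summable for every value of $\mu^t/n$, because $2\theta>1$. So we may take the limit term by term.

By \eqref{poinc}, $\Psi^0(\mu^{-s}f)$ tends to $\A$ at $x_{ij}=f(e_{ij})$. Similarly $\Phi^0(\mu^{-s'}v)$ tends to $\B$ at $z_{ij}=e_{ij}^*(v)$. Here the product converges uniformly because its $r$-th factor is $1+O(\mu^{-r})$. Locally uniform convergence implies convergence of the Taylor coefficients. Finally $\mu^{tm}/\binom{n'}{m}\to m!\,\lambda^m$, and $m!$ times the pairing of the degree $m$ coefficients of $\B$ and $\A$ is $\sum_{|\mathbf m|=m}\partial^{\mathbf m}\A(0)\,\partial^{\mathbf m}\B(0)/\mathbf m!$. This gives \eqref{series}.
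\end{proof}

The light cone of $g$ saturates long before the scrambling time, so the circuit is far from a tree. The proof works because $\mu^2>2$. Each half of the circuit then creates at most $O(2^{t/2})=O(n^{0.74})$ excitations, and these remain dilute.

\subsection{Perturbed thermofield double}

The same proof applies if no qubit leaves before the last layer. In that case $\Phi$ can start from an arbitrary functional $\varphi_c$ on $c$ sites, and
\[
\B(z)=\varphi_c\Big(\big(\iota+\tilde\PP(\textstyle\sum z_{ij}e_{ij})\big)^{\otimes c}\Big).
\]
With a suitable $\varphi_c$, \eqref{series} gives the mean of every OTOC $\tr(a_1(t)b_1\cdots a_k(t)b_k)$ of one-qubit or two-qubit operators.

This case includes the perturbed thermofield double of \cite{Zhao}. Suppose the two sides share $n$ Bell pairs, and Alice adds $c$ qubits in the state $|0\rangle$ and applies $t$ layers $U$ followed by $g$. Bob undoes $g$ with fidelity $\tr|\langle0|U^\dagger gU|0\rangle|$. The moments of this operator have the form \eqref{M}, with the circuit read backward. The perturbed thermofield double and the evaporating black hole thus have the same scramblons and the same $\A$, and they differ only in $\B$. This is an exact form of the analogy drawn in \cite{Zhao}.

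\section{Evaporating black hole}\label{s4}

We now return to the fidelities. Given positive integers $p_1,\dots,p_l$, set $k=2\sum p_a$. Let $\gamma\in S_k$ cycle consecutive blocks of lengths $2p_1,\dots,2p_l$. Write $|\pi|$ for the number of cycles of $\pi$. With $\epsilon_i=i\bmod2$, define
\begin{equation}
u_\pi=\bigotimes_{i=1}^kg^{\epsilon_i-\epsilon_{\pi(i)}},\qquad
NC(\gamma)=\big\{\pi\in S_k:\ |\pi|+|\gamma\pi|=k+l\big\}.
\end{equation}
The set $NC(\gamma)$ consists of the non-crossing permutations familiar from replica wormholes \cite{PSSY,KNR}.

\begin{theorem}\label{main}
Fix $c$ and $g$, and let $n\to\infty$.

\emph{(a)} If $y\to\infty$, then $F_B\to1$ and $F_A\to|\tr g|$ in probability, for every age.

\emph{(b)} Suppose $y$ and $\lambda$ tend to limits, denoted by the same letters, with $0\le y<\infty$ and $0<\lambda<\infty$. Then $F_B$ converges in distribution to $\int\sqrt x\,d\nu(x)$. Here $\nu$ is a random probability measure on a fixed compact interval, and its law is determined by
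\begin{equation}\label{law}
\E\prod_{a=1}^l\int x^{p_a}d\nu=\sum_{\pi\in NC(\gamma)}y^{|\pi|-l}\,M_\lambda(\pi,\omega_{\gamma\pi},u_\pi).
\end{equation}
If $y>0$, the same holds for $F_A$, with summand $y^{l-|\pi|}M_\lambda(\gamma\pi,\omega_\pi,u_\pi)$.

\emph{(c)} If $y\to0$, then $F_A\to1$ for every age. Moreover $F_B\to1$ if $\lambda\to0$, and $F_B\to|\tr g|$ if $\lambda\to\infty$, all in probability. The limit $F_\lambda$ of $F_B$ at finite $\lambda$ has $\E F_\lambda<1$ unless $g$ is a multiple of the identity. It obeys
\begin{equation}\label{ends}
\E F_\lambda=1-\tfrac43c\bar w\lambda+O(\lambda^2),\qquad
0\le\E F_\lambda-|\tr g|\le C\lambda^{-\alpha/2},
\end{equation}
where $\alpha=\log(5/2)/\log(8/5)=1.949\ldots$.
\end{theorem}

We prove the three parts in turn.

\subsection{Before Page time}

For $y\to\infty$, Lemma \ref{dec} with $A$ and $B$ exchanged gives $F_B\to1$ and $F_A-\tr|\tr_BW|\to0$. At this stage $t\le N\le2n$. Lemma \ref{size} then shows that $\tr_BW$ tends to the scalar $\tr g$ in the $2$-norm. This proves (a), and every gate belongs to Bob.

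The errors in Lemma \ref{dec} are $y^{\pm1/2}$, and $y$ drops by $4^c$ at each step. So the change from (a) to (c) takes $O(1)$ steps.

\subsection{Around Page time}

Let $\nu_n$ be the empirical eigenvalue distribution of $d_B^2Z^\dagger Z$. Then
\begin{equation}
F_B=\int\sqrt x\,d\nu_n,\qquad\int x^p\,d\nu_n=d_B^{2p-1}\Tr(\rho_A\rho'_A)^p .
\end{equation}
A product of these moments contains $k$ states $\psi_i=W^{\epsilon_i}\psi'$. With $d=d_Ad_B$, the Haar average over $\psi'$ is
\[
\E\prod_i\psi_i(\alpha_i)\overline{\psi_i(\beta_i)}=\frac{1}{d(d+1)\cdots(d+k-1)}\sum_{\pi\in S_k}\prod_i\big(W^{\epsilon_i-\epsilon_{\pi(i)}}\big)_{\alpha_i\beta_{\pi(i)}} .
\]
The traces identify $\beta_i$ with $\alpha_i$ on $B$ and with $\alpha_{\gamma(i)}$ on $A$. So the replicas are contracted by $\pi$ on $B$ and by $\gamma\pi$ on $A$. Averaging also over the circuit, we get
\begin{equation}
\E\prod_a\int x^{p_a}d\nu_n=(1+o(1))\sum_{\pi\in S_k}y^{k-|\gamma\pi|}\,d_B^{\,|\pi|+|\gamma\pi|-k-l}\,M_{n,t}(\pi,\omega_{\gamma\pi},u_\pi).
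\end{equation}
By Theorem \ref{rep}, every $M_{n,t}$ here converges. The exponent of $d_B$ is never positive, by the triangle inequality for permutations, and it vanishes exactly on $NC(\gamma)$. This gives the right side of \eqref{law}.

H\"older's inequality gives $\Tr|Z|^{2p}\le(\Tr\rho_B^{2p}\,\Tr\rho_B'^{\,2p})^{1/2}$. The moments of $d_B\rho_B$ are given in the limit by the same sum over non-crossing permutations with $W=1$, and there are at most $4^{2p}$ of these. Hence
\[
\limsup\E\int x^pd\nu_n\le(4+4y)^{2p}.
\]
So the random measures $\nu_n$ are tight, and every limit point is almost surely supported in $[0,(4+4y)^2]$. All joint moments are bounded, so they pass to the limit. On a compact interval they determine the law of a random measure. Thus $\nu_n$ converges in law to a unique $\nu$. The bound on $\E\int x\,d\nu_n$ lets us pass to the limit in $\int\sqrt x\,d\nu_n$ as well. Exchanging $A$ and $B$ gives the statement for $F_A$, and (b) is proved.

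Equation \eqref{law} describes the edge of the island at the moment the island forms. The sum over permutations accounts for the Page transition, and the series inside each term accounts for scrambling.

\subsection{After Page time}

Let $y\to0$. Lemma \ref{dec} gives $F_A\to1$ and $F_B-\tr|X|\to0$. Lemma \ref{size} gives $F_B\to1$ when $\lambda\to0$.

For finite $\lambda$, only $\pi=\gamma^{-1}$ survives in \eqref{law}. Then $\varphi=\omega_{\id}$, the replicas alternate between $g$ and $g^\dagger$, and $\nu$ is the limiting spectral measure of $X^\dagger X$, supported in $[0,1]$. Expanding the square root around $x=1$ gives
\begin{equation}\label{meanF}
\E F_\lambda=\sum_{p=0}^\infty\binom{1/2}{p}\,\E\int(x-1)^pd\nu .
\end{equation}
Each term is a finite sum of series \eqref{series}. Stopping at $p=p_0$ makes an error of at most $\binom{2p_0}{p_0}4^{-p_0}\le p_0^{-1/2}$, uniformly in $\lambda$.

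\subsubsection{Just outside the island}

We compute $\E\int x^pd\nu$ to first order in $\lambda$. Since $\varphi(e_{ij})=-3$ and $\sum_r\mu^{-r}=8/3$, we have $\partial_{ij}\B(0)=-8c$ for every pair. Also
\[
\sum_{i<j}e^*_{ij}=-\frac16\sum_{i=1}^{2p}\ell_{\{i\}},
\]
because both sides are left eigenvectors of $K$ with eigenvalue $4/5$ and take the value $1$ on each $e_{ij}$.

If one replica is removed from the alternating cycle, the remaining ones multiply to its inverse. Labelling the two qubits of $g$ by $1$ and $2$, we get
\[
(\ell_{\{i\}}\otimes\omega+\omega\otimes\ell_{\{i\}})(u)=-\|g-\tr_1g\|_2^2-\|g-\tr_2g\|_2^2=-\bar w .
\]
Therefore $\sum_{i<j}\partial_{ij}\A(0)=p\bar w/3$, and
\begin{equation}\label{first}
\E\int x^pd\nu=1-\tfrac83\,p\,c\bar w\lambda+O(\lambda^2).
\end{equation}
The first-order term is linear in $p$, so $\E\int(1-x)^2d\nu=O(\lambda^2)$. On $[0,1]$ we have
\[
0\le1-\sqrt x-\tfrac12(1-x)\le\tfrac12(1-x)^2 .
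\]
This proves the first half of \eqref{ends}. If $g$ is itself averaged over the Haar measure, the mean of $\bar w$ is $3/2$ and the mean infidelity is $2c\lambda+O(\lambda^2)$.

\subsubsection{Deep inside the island}

For two replicas there is one scramblon, and the vertex functions come from a branching process. Consider the Galton--Watson process with generating function $G(\zeta)=\frac25\zeta+\frac35\zeta^2$. Its population divided by $\mu^s$ converges to a random variable $\xi>0$ of mean one. The Laplace transform $L(z)=\E e^{-z\xi}$ obeys $L(\mu z)=G(L(z))$ \cite{AN}.

The functional $\omega+xe^*_{12}$ takes the value $\zeta\delta_{ab}$ on $\sigma^a\otimes\sigma^b$, with $\zeta=1+x/3$. The map $Q$ sends $\zeta$ to $G(\zeta)$. For $v=ze_{12}$, the map $\tilde Q$ sends $\zeta=1-4z$ to $G(\zeta)$, and $\varphi(\iota+v)=(1+3\zeta)/4$. Hence $\A(x)=\sum_P|g_P|^2L(-x/3)^{w(P)}$ and $\B(z)=\beta(3z)$, where
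\begin{equation}
\beta(z)=\prod_{r=0}^\infty\bigg[\frac{1+3L(\frac43\mu^{-r}z)}{4}\bigg]^c .
\end{equation}
Let $\xi_w$ be a sum of $w$ independent copies of $\xi$. The series \eqref{series} converges absolutely and sums to
\begin{equation}\label{two}
\lim\E\tr X^\dagger X=\sum_P|g_P|^2\,\E\beta(\lambda\xi_{w(P)}).
\end{equation}
This is less than one unless $g$ is a multiple of the identity. Since $\tr|X|\le\|X\|_2$, the same is true of $\E F_\lambda$.

For large $\lambda$ we use $|\tr g|\le\tr|X|\le|\tr g|+\|X-\tr g\|_2$. The term $P=1$ in \eqref{two} is $|\tr g|^2$, and $\beta$ is decreasing on $[0,\infty)$. So
\begin{equation}\label{tail}
\lim\E\|X-\tr g\|_2^2\le\E\beta(\lambda\xi).
\end{equation}
The ratio $L(\mu z)/L(z)=\frac25(1+\frac32L(z))$ tends to $2/5$, with corrections that are summable along $z=\mu^j$. Thus $L(z)\le Cz^{-\alpha}$, and $\Pr[\xi\le x]\le eL(1/x)\le Cx^\alpha$. Also $\beta(\mu z)/\beta(z)\to4^{-c}<\mu^{-2}$, so $\beta(z)\le C\min(1,z^{-2})$. As $\alpha<2$, we get $\E\beta(\lambda\xi)\le C\lambda^{-\alpha}$. This proves the second half of \eqref{ends}.

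It remains to treat gates with $\lambda\to\infty$ at an arbitrary rate. The quantity $\E\|X-\tr g\|_2^2$ is the probability that the Pauli string is nontrivial and no non-identity factor has been emitted. It can only increase if we stop the evolution earlier. Let $n_0=n+c(t+1)$ be the size of the black hole when $g$ acted, and note that $\mu^t/n_0\to\infty$. For any fixed $\lambda_0$, we stop at the first age $t'$ with $\mu^{t'}\ge\lambda_0n_0$. Applying \eqref{tail} along subsequences bounds the limit superior by $C\lambda_0^{-\alpha}$. Since $\lambda_0$ is arbitrary, $F_B\to|\tr g|$. This completes the proof of Theorem \ref{main}. \qed

\subsection{Growth of the island and the epidemic model}

After Page time, the limiting fidelity depends on the age and on the size of the black hole only through $\mu^t/n$. The edge of the island therefore keeps its shape and stays at age $\log_{8/5}n+O(1)$, while one more layer crosses it at each step. Gates well outside it can be undone by either side. Gates well inside it can be undone only by Alice. This is the growth mechanism proposed in \cite{Zhao}. The epidemic model differs from the exact answer in two ways.

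First, it puts the edge in a different place. A gate is infected if its future light cone contains an emitted qubit. Take $t=O(\log n)$, and let $l_j\le2^{j+1}$ be the size of this cone after $j$ layers, as long as it has met no emission. Each layer doubles the cone, up to a mean loss of at most $l_j^2/n$. The mean shortfall from $2^{j+1}$, counted on the event of no emission, is therefore at most $2\cdot4^j/n$.

Choose $j$ with $\varepsilon n\le2^j<2\varepsilon n$. Except with probability $4\varepsilon$, the cone has either met an emission or reached size $\varepsilon n$. In the second case, each later emission meets it with probability at least $\varepsilon/2$. So a gate is infected with probability tending to one once $t-\log_2n\to\infty$. By Theorem \ref{main}, in the whole band
\begin{equation}
t-\log_2n\to\infty,\qquad\log_{8/5}n-t\to\infty ,
\end{equation}
a typical gate is infected and Bob can still undo it with fidelity tending to one. The upper end of the band is $1.47\ldots$ times the lower end. This is a statement about one gate at a time. We have not studied undoing many gates at once.

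Second, adjusting the infection rate to match the growth of operator size does not give the right profile. Take $g$ to be a Pauli operator, and draw the other gates from the two-qubit Clifford group. This group is a unitary $2$-design, so the Pauli chain and \eqref{two} are unchanged. But $X$ is now either zero or a Pauli string, so $\tr|X|=\tr X^\dagger X$. By \eqref{first} with $p=1$,
\begin{equation}
1-\E F_\lambda=\begin{cases}\frac43c\bar w\lambda+O(\lambda^2)&\text{Haar gates},\\[2pt] \frac83c\bar w\lambda+O(\lambda^2)&\text{Clifford gates}.\end{cases}
\end{equation}
The two circuits agree on every two-replica average. So no such average, including the size distribution and the four-point OTOC, determines the fidelity at the edge of the island.

\appendix

\section{Corrections to the tree recursion}\label{bounds}

Here we prove \eqref{poinc} and \eqref{key}. Constants may depend on $k,c,\pi,\varphi,u$ and on an upper bound for $\mu^t/n$. They do not depend on $n$, $t$, $m$ or $j$.

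\paragraph{Norms.}
Starting from any norm $|\cdot|$ on $V_0$, set $\|v\|=\sup_{s\ge0}|(5K/4)^sv|$. This is finite by Lemma \ref{spec}, and it gives $\|2K\|\le\mu$. We use the dual norm on $V_0^*$ and the projective norms on tensor powers. In particular $|\Phi_m(\Psi_m)|\le\|\Phi_m\|\,\|\Psi_m\|$.

For a polynomial $\Psi$ and $x>0$, put $|\Psi|_x=\sum_m\|\Psi_m\|x^m$. This norm is submultiplicative. Choose $b\ge1$ so that, for all unit vectors $v,v'$,
\begin{equation}\label{maj}
|Q(\cdot)(v)|_x\le q(x):=\mu x(1+bx),\qquad|H(\cdot)(v\otimes v')|_x\le b(x+x^2)\le\frac{b\,q(x)^2}{x},
\end{equation}
and so that the same bounds hold for the backward maps.

\paragraph{A scalar iteration.}
Let $s$ be large enough that $\hat\mu=(1+1/s)^2\mu\le2$. For an integer $0\le a\le s$, define
\[
x_s=\eta\mu^{a-s},\qquad x_j=(1+1/s)^2q(x_{j+1}).
\]
We claim that, for a small enough constant $\eta>0$,
\begin{equation}\label{scalar}
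x_j\ge\eta\mu^{a-j},\qquad\sum_{j=0}^s\log(1+x_j)\le C2^a .
\end{equation}
The first bound is immediate. For the second, write $x_j=\hat\mu^{s-j}x_s\prod_{i>j}(1+bx_i)$. Downward induction gives $x_j\le2e^2\eta\mu^{a-j}$ for $j\ge a$, since for small $\eta$ these bounds keep the product below $2$. For $j<a$ we use $1+2bx_j\le(1+2bx_{j+1})^2$, which follows from $\hat\mu\le2$. This gives $\log(1+2bx_j)\le C2^{a-j}$. Summing over $j$ proves \eqref{scalar}.

\paragraph{Existence of the Poincar\'e functions.}
Let $\PP_s(f)=Q^s(\mu^{-s}f)$. Taking $a$ fixed in \eqref{scalar} shows that the polynomials $\PP_s$ are uniformly bounded on every ball. By Cauchy's estimate they are also uniformly Lipschitz on every ball.

The nonlinear part of $Q^j$ is majorized by $q^j(x)-\mu^jx$. By the product formula above, this is at most $C(\mu^jx)^2$ when $\mu^jx\le\eta$. So for bounded $f$, and uniformly in $j$,
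\[
\PP_{s+j}(f)=\PP_s\big(f\,(5K/4)^j+O(\mu^{-s})\big).
\]
By Lemma \ref{spec}, $\limsup_{j}\|\PP_{s+j}(f)-\PP_s(f\Pi)\|=O(\mu^{-s})$, uniformly on balls. Thus the sequence is uniformly Cauchy on balls, and its limit depends only on $f\Pi$. The argument for $\tilde Q$ is the same.

\paragraph{One step.}
The black hole has at least $n$ qubits throughout. Union bounds give, for $d\le n/2$,
\begin{align*}
p_d(r)&\le\binom d{2r}\Big(\frac{2d}n\Big)^r,&1-p_d(0)&\le \frac{d^2}{n},\\
p'_d(r)&\le\binom dr\Big(\frac cn\Big)^r,&1-p'_d(0)&\le\frac{dc}{n}.
\end{align*}
The first bound uses that $2r$ sites have $(2r-1)!!\le d^r$ pairings, each of which occurs with probability at most $(2/n)^r$.

Suppose that $d/n$, $c/n$, $\sqrt{2bd/(nx)}$ and $c\|\varphi\|/(nx)$ are all at most $\delta\le1/(4s)$. Take $\|\Psi_d\|=1$. By \eqref{maj}, the exact layer \eqref{layer} differs from the substitution $f\to Q(f)$ by a polynomial whose norm $|\cdot|_x$ is at most
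\begin{equation}\label{onestep}
q(x)^d\big[d\delta+(1+\delta)^d-1\big]\le2d\delta(1+\delta)^dq(x)^d\le4s\delta\,\big[(1+1/s)q(x)\big]^d .
\end{equation}
In the last step we used $d/(2s)\le(1+\frac1{2s})^d$ and $(1+\delta)(1+\frac1{2s})\le1+\frac1s$. The exact layer itself gives a polynomial of norm at most $[(1+1/s)q(x)]^d$. In the same way, the emission \eqref{emit} differs from the identity by at most $4s\delta[(1+1/s)x]^d$, and its output has norm at most $[(1+1/s)x]^d$.

Consider now a full forward step, an emission followed by a layer, as a map from the norm $|\cdot|_{x_j}$ to the norm $|\cdot|_{x_{j+1}}$. We restrict it to degrees that satisfy the conditions above at $x=x_{j+1}$. The exact step and the tree step are both contractions, and their difference has norm at most $8s\delta$. For a backward step, all these bounds are multiplied by $(1+\|\varphi\|x_{j+1})^c$.

\paragraph{All steps.}
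After $j$ steps in either direction, the degree is at most $2c\,2^j$. So we need only consider $m\le2c\,2^s$. Put $m_+=\max(m,1)$ and choose $a=\min(s,\lceil\log_2m_+\rceil)$. Then $m_+/(2c)\le2^a\le2m_+$.

One step cannot lower the degree from $d$ to less than $(d-c)/2$. Hence the only terms after $j$ steps that contribute to the final coefficient of degree $m$ have degree at most
\[
d_j=\min\big(2c\,2^j,\;2^{s-j}(m+c)\big)\le C\,(2^j)^{1-\theta}(2^{s-j+a})^\theta=C\,(2/\mu)^j\mu^{s-j+a}.
\]
We discard the higher terms after each step. This does not change the coefficient we want, and it does not increase any norm. Together with \eqref{scalar}, the degree bound gives
\[
\frac{d_j}{nx_{j+1}}\le\frac{C(2/\mu)^j\mu^s}{n}\le\frac{C2^s}n,\qquad
\frac{d_j}{n}\le\frac{C2^s}{n},\qquad\frac1{nx_{j+1}}\le\frac{C\mu^s}n .
\]
So \eqref{onestep} applies at every step with $\delta=C(2^s/n)^{1/2}$. Since $s\le t/2+1$ and $\mu^t=O(n)$, we have $2^s=O(n^{1/(2\theta)})$. Thus $\delta=O(n^{-0.13})$, uniformly in $m$.

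The initial forward polynomial has norm at most $C(1+x_0)^2$. The backward factors multiply to at most $\prod_{j=0}^s(1+\|\varphi\|x_j)^c$. By \eqref{scalar}, both are at most $e^{Cm_+}$. Replacing exact steps by tree steps one at a time, we obtain
\[
\|\Psi^0_m\|\,x_s^m\le e^{Cm_+},\qquad\|\Psi_m-\Psi^0_m\|\,x_s^m\le8s^2\delta\,e^{Cm_+},
\]
and likewise for $\Phi$ with $s'$ in place of $s$. Finally $x_s^{-1}\le C\mu^sm_+^{-\theta}$ and $s^2\delta\to0$. This proves \eqref{key}.

\section{The four-replica block}\label{four}

We compute $K_J$ for $J=\{1,2,3,4\}$ and $\pi=(1234)$. Label the pairings $12|34$, $13|24$, $14|23$ by $x=1,2,3$. The image of $K_J$ is invariant under $SU(2)$, so it lies in the span of
\[
E_1=\sum_{a,b}\sigma^a\otimes\sigma^a\otimes\sigma^b\otimes\sigma^b
\]
and the corresponding tensors $E_2,E_3$ for the other pairings. It is enough to find $K_J$ on this span.

Define $D_x$ in the same way, with sums over the $15$ nontrivial two-qubit Paulis. Let
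\[
S_2=\sum\mathrm{Re}\tr(P_1P_2P_3P_4)\,P_1\otimes P_2\otimes P_3\otimes P_4 ,
\]
again summed over nontrivial Paulis. Define $S_1$ and $S_3$ using the cyclic orders in which the pairings $1$ and $3$ cross.

The map $\T$ is the orthogonal projection onto $U(4)$ invariant tensors. By Schur--Weyl duality, the invariants with four traceless factors are spanned by the $D_x$, the $S_x$, and the imaginary parts of the same traces. Transposing all four factors fixes $E_x,D_x,S_x$ and reverses the sign of the imaginary parts. So the imaginary parts drop out. In the orthonormal Pauli basis the inner products are
\begin{center}
\begin{tabular}{c|ccccc}
&$\langle D_x,D_{x'}\rangle$&$\langle D_x,S_{x'}\rangle$&$\langle S_x,S_{x'}\rangle$&$\langle D_x,E_{x'}\rangle$&$\langle S_x,E_{x'}\rangle$\\ \hline
$x=x'$&$225$&$-15$&$1725$&$9$&$-3$\\
$x\ne x'$&$15$&$225$&$-195$&$3$&$9$
\end{tabular}
\end{center}
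Only the third column needs comment. There are $15\cdot15+210\cdot14=3165$ quadruples of nontrivial Paulis whose product is proportional to the identity. Let $s_{ij}=\pm1$ be their commutation signs. The trace is real exactly when $s_{12}s_{13}s_{23}=1$. Splitting the sums according to whether $P_1=P_2$ gives
\[
\sum s_{12}=\sum s_{13}s_{23}=-195,\qquad\sum s_{12}s_{13}s_{23}=285 .
\]
The diagonal entry is $\frac12(3165+285)$, and the off-diagonal entry is $\frac12\sum(s_{12}+s_{13}s_{23})$.

Solving for the projection, we find, for any coefficients with $\sum c_x=0$,
\begin{equation}\label{proj}
\T\sum_xE_x=\frac1{56}\sum_x(5D_x-S_x),\qquad\T\sum_xc_xE_x=\sum_xc_x\Big(\frac{D_x}{40}-\frac{S_x}{320}\Big).
\end{equation}
Next we contract the second qubit with $\omega$ and keep the part that is traceless in all four replicas of the first. This gives
\begin{align*}
D_1&\mapsto16E_1,&S_1&\mapsto16(E_2+E_3-E_1),\\
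D_2&\mapsto4E_2,&S_2&\mapsto40(E_1+E_3-E_2),\\
D_3&\mapsto16E_3,&S_3&\mapsto16(E_1+E_2-E_3).
\end{align*}
For $S_x$, the combination in parentheses is the trace of four Pauli matrices on the first qubit. The prefactor comes from summing the product of two traces over all four Paulis in each replica of the second qubit. This sum is $64$ when the two cyclic orders are opposite and $16$ otherwise. Taking the real part in $S_2$ averages these values to $40$.

Combining this with \eqref{proj}, we obtain
\begin{align*}
K_J(E_1-E_3)&=\tfrac12(E_1-E_3),\\
K_J(E_1+E_3)&=\tfrac{97}{140}(E_1+E_3)+\tfrac3{20}E_2,\\
K_JE_2&=\tfrac3{140}(E_1+E_3)+\tfrac7{20}E_2 .
\end{align*}
The eigenvalues are $\frac12$ and $(73\pm3\sqrt{71})/140$. All are positive and less than $5/7$, as used in Lemma \ref{spec}.

\end{document}
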